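\documentclass{amsproc}
\usepackage{amssymb}

\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\E}{{\mathcal E}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cyc}{\mathfrak c}
\newcommand{\md}{\operatorname{mod}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Almost all simply connected manifolds are flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count the simply connected rational Poincar\'e duality spaces of dimension $n\ge 8$ whose second Betti number is large compared with the remaining ones. Contrary to expectation, almost all of their homotopy types are flexible, and none is homotopically rigid. When minimal models are counted instead of homotopy types, a zero--one law holds: the generic model is again flexible if $n$ is odd or the intersection form is split, but it is inflexible if $8$ divides $n$ and the form is not split. These results are then transferred to closed smooth manifolds.
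\end{abstract}

\maketitle

\specialsection*{Introduction}

A closed oriented manifold is \emph{inflexible} when all its self-maps have degree $-1$, $0$ or $1$, and \emph{flexible} otherwise. Among simply connected manifolds, flexibility is the easier property to exhibit: it holds for formal manifolds and, more generally, for those with positive weights \cite{Su,BMSS,Ma}. The first simply connected inflexible examples come from the Sullivan algebras of Arkowitz and Lupton \cite{AL}. The same algebras gave the first rational spaces that are \emph{homotopically rigid}, that is, whose group $\E(X)$ of self-homotopy equivalences is trivial. Inflexible manifolds became important when Crowley and L\"oh \cite{CL} used them to answer a question of Gromov on functorial semi-norms.

More examples followed \cite{CL,Am,CV}. Costoya, M\'endez and Viruel \cite{CMeV} set out to measure how rare rigid spaces are, and obtained rigid algebras and inflexible manifolds of arbitrarily high connectivity. All these examples are made by hand, and most of them are now known not to be strongly inflexible \cite{CMuV}. Still, the difficulty has been attributed to finding them and not to their scarcity: Amann \cite{Am} records the expectation that inflexibility is generic in large dimensions. The parallel expectation that most manifolds have little symmetry was supported by Puppe \cite{Pu}, who counted cohomology rings of $6$-manifolds with large second Betti number. To our knowledge, no such count has been made for inflexibility.

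The aim of this paper is to make it. There are two natural things to count: (i) rational homotopy types, measured by the number of parameters on which they depend; and (ii) minimal models, which are the points of an affine variety, as in \cite{SS}. For (i) we show that the expectation fails in every dimension $n\ge 8$. Almost all homotopy types have positive weights, and the degrees of their self-maps are $(n-3)$-th powers. For (ii) we prove a zero--one law, decided by a system of quadratic equations that depends only on $n$ and on the intersection form. The generic model is flexible if $n$ is odd or the form is split. If $8$ divides $n$ and the form is not split, the generic model is inflexible, so the expectation is correct there. The dominance of a family that carries a grading is reminiscent of the Higman--Sims enumeration of $p$-groups \cite{Si}.

Two limits should be stated. Throughout, $b_2$ is large in terms of $n$ and the intersection form, and it dominates $b_3,\dots,b_{n-3}$; we make no claim outside this range. Also, for $n\equiv 4 \pmod 8$ and a non-split form, we do not determine which side of the zero--one law in (ii) occurs.

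We proceed in three steps. In Section \ref{sec:models} we define the variety of models (see Definition \ref{def:Z}) and describe it in coordinates (see Theorem \ref{thm:coord}). In Section \ref{sec:count} we carry out both counts (see Theorem \ref{thm:moduli} and Theorem \ref{thm:law}). Section \ref{sec:manifolds} contains the consequences for smooth manifolds (see Theorem \ref{thm:manifolds}), a density statement in odd dimensions (see Corollary \ref{cor:density}), and the absence of rigid manifolds in our range (see Proposition \ref{prop:norigid}).

\section{Models of Poincar\'e duality spaces}\label{sec:models}

This section describes all simply connected rational Poincar\'e duality spaces with given Betti numbers and intersection form. Our reference for Quillen models is \cite{FHT}. The free graded Lie algebra on $U$ is $\LL(U)\subset T(U)$, its decomposable part is $\LL^{\ge2}(U)$, and subscripts denote degrees.

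Fix $n\ge 8$ and put $\mu=\lfloor (n-3)/2\rfloor\ge 2$. If $n$ is even, fix a non-degenerate $(-1)^{n/2}$-symmetric form $q$ over $\Q$, possibly of rank zero. If $n$ is odd, put $q=0$. Let $b_2,\dots,b_{n-2}$ be Betti numbers with $b_j=b_{n-j}$, where $b_{n/2}$ is the rank of $q$ if $n$ is even. We write
\[ b=b_2,\qquad \beta=\max\{1,b_3,\dots,b_{n-3}\}, \]
and we \emph{always assume that $\beta\le b$ and that $b$ is large in terms of $n$ and $q$}. The symbols $O(f)$ and $\Omega(f)$ stand for quantities that are at most, respectively at least, a positive constant times $f$. The constants depend only on $n$ and $q$.

Let $V=V_1\oplus\dots\oplus V_{n-3}$ with $\dim V_i=b_{i+1}$. Split it as $V=V^-\oplus V^\circ\oplus V^+$, according to whether the degree is less than, equal to, or greater than $(n-2)/2$. Thus $V^-=V_1\oplus\dots\oplus V_\mu$, and $V^\circ$ is $V_{\mu+1}$ for $n$ even and $0$ for $n$ odd. Choose homogeneous bases $(v_j)$ of $V^-$, $(e_c)$ of $V^\circ$ and $(v_j^\#)$ of $V^+$ with $|v_j|+|v_j^\#|=n-2$. Regard $q$ as a form on $(V^\circ)^*$, and set
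\[ \omega=\sum_j[v_j,v_j^\#]+\tfrac12\sum_{c,d}q_{cd}[e_c,e_d]. \]

\begin{definition}\label{def:Z}
The \emph{variety of models} $\cZ$ consists of the derivations $\delta$ of $\LL(V)$ of degree $-1$ such that
\[ \delta V\subset\LL^{\ge2}(V),\qquad \delta\omega=0,\qquad \delta^2=0. \]
We extend $\delta$ to $\LL(V\oplus\Q\tau)$ by $|\tau|=n-1$ and $\delta\tau=\omega$. For $\delta\in\cZ(\Q)$, the rational space with this minimal Quillen model is denoted by $X_\delta$.
\end{definition}

\begin{remark}\label{rem:stasheff}
Since $\omega$ is non-degenerate, $X_\delta$ satisfies Poincar\'e duality in dimension $n$. Conversely, Stasheff \cite{St} proved that every simply connected rational Poincar\'e duality space has a minimal Quillen model in which the top generator has quadratic differential; see also \cite{BM}. So the $X_\delta$ are exactly the simply connected rational Poincar\'e duality spaces with the given Betti numbers and intersection form.
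\end{remark}

Two elementary estimates will be used without comment. The words in $T(V)$ of length at most $\ell\le n$ span a space of dimension $O(b^\ell)$; in particular $\dim T(V)_p=O(b^p)$ for $p\le n$. Also, $\dim\LL(U)_s\ge\binom{\dim U}{s}$ for $U\subset V_1$, as one sees from the multilinear brackets.

\subsection*{Lemmas on cyclic words}
The space of \emph{cyclic Lie words} $\cyc(U)$ is generated by bilinear symbols $\la x,y\ra$, with $x,y\in\LL(U)$, subject to
\[ \la x,y\ra=(-1)^{|x||y|}\la y,x\ra,\qquad \la[x,y],z\ra=\la x,[y,z]\ra . \]
It is graded by degree and by length, and homomorphisms and derivations of $\LL(U)$ act on it. We need the following facts, due to Kontsevich \cite{Ko}; see \cite{BM} for the graded setting.

The part of $\cyc(U\oplus E)$ that is linear in $E$ is identified with $E\otimes\LL(U)$ by $e\otimes x\mapsto\la e,x\ra$. This defines cyclic derivatives $\partial W/\partial u$. If $(u_j)$ is a homogeneous basis of $V$ and $\omega=\frac12\sum[u_j,u_j^\#]$, then
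\[ \delta_W(u_j^\#)=\pm\,\partial W/\partial u_j \]
defines an isomorphism $W\mapsto\delta_W$. Its source is the space of elements of $\cyc(V)$ of length $\ge3$ and degree $p+n-2$. Its target is the space of derivations of degree $p$ that kill $\omega$ and send $V$ into $\LL^{\ge2}(V)$. The isomorphism is natural: if $\theta$ is a derivation with $\theta\omega=0$, and $g$ is a linear automorphism of $V$ with $g\omega=a\omega$, then
\begin{equation}\label{eq:natural}
[\theta,\delta_W]=\pm\,\delta_{\theta W},\qquad g\,\delta_W\,g^{-1}=a^{-1}\delta_{gW}.
\end{equation}
The signs depend only on degrees and will play no role.

The next three lemmas hold over $\Q$ and over $\C$. They say that the pairing $\la\,,\,\ra$ is far from degenerate when $b$ is large.

\begin{lemma}\label{lem:sep}
The map $\LL(U')\otimes\LL(U'')\to\cyc(U'\oplus U'')$, $x\otimes y\mapsto\la x,y\ra$, is injective.
\end{lemma}

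\begin{proof}
Write $T=T(U'\oplus U'')$ and compose with the map $\cyc(U'\oplus U'')\to T/[T,T]$ given by $\la x,y\ra\mapsto xy$. Consider a cyclic word made of a non-empty block of letters from $U'$ followed by a non-empty block of letters from $U''$. It has no rotational symmetry, so it is non-zero in $T/[T,T]$, and it determines both blocks.
\end{proof}

\begin{lemma}\label{lem:rank}
Let $1\le p,s\le n$ and let $S\subset\LL(V^-)_p$ be a subspace. The elements $\la x,y\ra$, with $x\in S$ and $y\in\LL(V_1)_s$, span a space of dimension $\Omega(b^s\dim S)$.
\end{lemma}

\begin{proof}
Work over $\C$. The dimension in question is constant on the orbit of $S$ under the diagonal torus of $GL(V_1)$, and it can only drop on the closure of that orbit in the Grassmannian. The closure contains a fixed point. So we may assume that $S$ has a basis of weight vectors, each of which involves at most $n$ basis elements of $V_1$.

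Divide the basis of $V_1$ into $n+1$ blocks of size at least $\lfloor b/(n+1)\rfloor$. Each weight vector avoids some block, so one block is avoided by at least $\dim S/(n+1)$ of them. Let $U''$ be the span of this block and $U'$ the span of all other basis elements of $V^-$. The result follows from Lemma \ref{lem:sep}, because $\dim\LL(U'')_s=\Omega(b^s)$.
\end{proof}

From now on we write
\[ \Lambda=\LL^{\ge2}(V^-)_\mu,\qquad N=\dim\Lambda=\Omega(b^\mu). \]

\begin{lemma}\label{lem:almost}
Let $x_1,\dots,x_r\in\Lambda$ be linearly independent, with $r\le\dim V^\circ$. The kernel of the map $\Lambda^r\to\cyc(V^-)$, $(y_j)\mapsto\sum\la x_j,y_j\ra$, has dimension $O(b^{\mu-1})$.
\end{lemma}

\begin{proof}
Choose $r$ words in $T(V^-)$ whose coefficients in $x_1,\dots,x_r$ form an invertible matrix. Let $U''$ be spanned by the basis elements of $V_1$ that do not occur in these words, and $U'$ by all other basis elements of $V^-$. The projections $x'_j$ of the $x_j$ to $\LL(U')$ are still independent.

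If all $y_j$ lie in $\LL(U'')_\mu$, the component of $\sum\la x_j,y_j\ra$ with exactly $\mu$ letters from $U''$ is $\sum\la x_j',y_j\ra$. By Lemma \ref{lem:sep} it vanishes only if all $y_j$ do. Finally, $\LL(U'')_\mu$ has codimension $O(b^{\mu-1})$ in $\Lambda$. Indeed, a word of degree $\mu$ that is not in $T(U'')$ either has length less than $\mu$, or contains one of at most $r\mu$ prescribed letters.
\end{proof}

\subsection*{Main theorem in Section \ref{sec:models}}
Let $\cC$ be the space of elements of $\cyc(V^-)$ of degree $n-3$ and length $\ge3$, and put $D=\dim\cC$. For a linear map $w\colon V^\circ\to\Lambda$ we set
\[ Q(w)=\sum q_{cd}\,w(e_c)\otimes w(e_d),\qquad \la Q(w)\ra=\sum q_{cd}\,\la w(e_c),w(e_d)\ra. \]
Let $A(w)\subset(V^\circ)^*$ be the image of the transpose of $w$. If $(a_j)$ is a basis of $A(w)$, then $w=\sum a_j\otimes x_j$ with independent $x_j\in\Lambda$, and $Q(w)=\sum q(a_j,a_l)\,x_j\otimes x_l$. Hence $Q(w)=0$ if and only if $A(w)$ is totally isotropic.

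We say that $X_\delta$ has \emph{positive weights} if $V\oplus\Q\tau$ has a second grading by positive integers that is preserved by $\delta$. The minimal Sullivan model then inherits positive weights in the usual sense \cite{BMSS}.

\begin{theorem}\label{thm:coord}
The derivations of degree $-1$ that kill $\omega$ and send $V$ into $\LL^{\ge2}(V)$ have linear coordinates $(k,w,W_0)$, where
\[ k=\delta|_{V^-}\colon V^-\to\LL^{\ge2}(V^-),\qquad w=\delta|_{V^\circ}\colon V^\circ\to\Lambda,\qquad W_0\in\cC. \]
Moreover:
\begin{enumerate}
\item If $\delta^2=0$, then $k(W_0)=\pm\frac12\la Q(w)\ra$.
\item If $k=0$, then $\delta^2=0$ if and only if $\la Q(w)\ra=0$.
\item If $\delta$ is rational, $k=0$ and $Q(w)=0$, then $X_\delta$ has positive weights.
\end{enumerate}
\end{theorem}

\begin{proof}
Write $\delta=\delta_W$, with $W$ of degree $n-3$. Any two letters from $V^\circ\oplus V^+$ have total degree at least $n-2$. Therefore $W=W_0+W_1+W_2$, where $W_0\in\cC$, the term $W_1$ is linear in $V^\circ$, the term $W_2$ is linear in $V^+$, and all other letters lie in $V^-$. By the description of linear parts, $W_2$ is equivalent to $k$, and $W_1=\pm\sum q_{cd}\la e_c,w(e_d)\ra$ is equivalent to $w$.

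Give $V^-$, $V^\circ$, $V^+$ the auxiliary weights $0$, $1$, $2$. Then $\delta_{W_j}$ has weight $j-2$. By \eqref{eq:natural}, the component of weight $-2$ of $[\delta,\delta]$ is
\[ 2[\delta_{W_2},\delta_{W_0}]+[\delta_{W_1},\delta_{W_1}]=\pm2\,\delta_{k(W_0)}\pm\delta_{\la Q(w)\ra}. \]
This proves (1). If $k=0$, then $W_2=0$ and $\delta W=\pm\la Q(w)\ra$, which proves (2).

For (3), choose a Witt decomposition $(V^\circ)^*=I\oplus I'\oplus K$, with $I$ and $I'$ totally isotropic and dual to each other, $K$ orthogonal to both, and $A(w)\subset I$. Transport it to $V^\circ$ by means of $q$, and put $S=V^-\oplus I$ and $S'=V^+\oplus I'$. Then
\[ \omega\in[S,S']+[K,K],\qquad W\in\cyc(S). \]
It follows that $\delta$ kills $S\oplus K$ and that $\delta S'\subset\LL(S)$. Give $s\in S$ the weight $2|s|$, and $s'\in S'$ the weight $2|s'|-2$. Give $K$ the weight $n-3$, and $\tau$ the weight $2(n-3)$. These weights are positive and $\delta$ preserves them.
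\end{proof}

In particular $\cC$, identified with $\{k=0,\ w=0\}$, is a linear subspace of $\cZ$, and all its rational points have positive weights.

\section{Counting Poincar\'e duality spaces}\label{sec:count}

We now compare the sizes of the subsets of $\cZ$ that appear in Theorem \ref{thm:coord}. Two points of $\cZ(\C)$ are \emph{isomorphic} if they define isomorphic differential Lie algebras $\LL(V\oplus\Q\tau)\otimes\C$.

\begin{definition}\label{def:size}
Let $Y\subset\cZ(\Q)$. The \emph{dimension} $\dim Y$ is the dimension of the Zariski closure of $Y$. The \emph{number of moduli} $\md Y$ is the least dimension of a constructible set $\Sigma\subset\cZ(\C)$ such that every point of $Y$ is isomorphic to a point of $\Sigma$.
\end{definition}

The first number counts models and the second counts homotopy types. Clearly $\md Y\le\dim Y$. On a finite union, each of them takes the maximum of its values on the pieces.

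\subsection*{Lemmas on the low-dimensional cells}
Allowing $k\neq0$ or $w\neq0$ introduces new parameters. The next lemma shows that it removes many more from $W_0$, except that $w$ costs nothing when models are counted.

\begin{lemma}\label{lem:cost}
Within $\cZ(\Q)$ we have
\[ \dim\{k\ne0\}\le D-\Omega(b^{\mu}),\qquad \md\{(k,w)\ne(0,0)\}\le D-\Omega(b^{\mu+1}). \]
\end{lemma}

\begin{proof}
Let $\rho_i$ be the rank of $k|_{V_i}$. For degree reasons $\rho_1=\rho_2=0$. Fix these ranks, not all zero, and put $M=\max_i\rho_ib^{\,n-3-i}$. Since $n-3-i\ge\mu\ge i$ for $i\le\mu$, we have $M\ge b^\mu$, and $k$ depends on at most
\[ \sum_{i\ge3}\rho_i\big(\dim V_i+\dim T(V)_{i-1}\big)=O(M/b) \]
parameters. The map $w$ depends on $O(b^\mu)$ parameters and is present only for $n$ even. In that case $M\ge b^{\mu+1}$. So the pair $(k,w)$ depends on $O(M/b)$ parameters.

Let $i$ attain the maximum defining $M$. For $v\in V_i$ and $y\in\LL(V_1)$ we have
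\begin{equation}\label{eq:kvy}
k\la v,y\ra=\la kv,y\ra .
\end{equation}
Take $y$ of degree $n-3-i$. Lemma \ref{lem:rank} shows that $k$ has rank $\Omega(M)$ on $\cC$. By Theorem \ref{thm:coord}(1), for fixed $(k,w)$ the admissible $W_0$ lie in an affine subspace of codimension $\Omega(M)$. This gives the first inequality.

For the second one we need some isomorphisms. Let $P\in\cyc(V^-\oplus V^\circ)$ have degree $n-2$ and length $\ge3$, and suppose that $\delta P\in\cC$. The derivation $\theta=\delta_P$ has degree $0$, raises length, and kills $\omega$ and $V^-$. By \eqref{eq:natural}, $[\theta,\delta]=\pm\delta_{\delta P}$ and $[\theta,[\theta,\delta]]=0$. Conjugation by $\exp\theta$ therefore shows that
\[ (k,w,W_0)\cong(k,w,W_0\pm\delta P). \]

If $k\ne0$, take $P=\la v,y\ra$ as in \eqref{eq:kvy}, now with $|y|=n-2-i$. By Lemma \ref{lem:rank}, the resulting $\delta P$ span a subspace of $\cC$ of dimension $\Omega(bM)$. If $k=0$ and $w\ne0$, take $P=\la e,y\ra$ with $e\in V^\circ$ and $y\in\LL(V_1)_{\mu+1}$. Then $\delta P=\la w(e),y\ra$, and these span a subspace of dimension $\Omega(b^{\mu+1})$.

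Every coset of a subspace of dimension at least $t$ meets one of the finitely many coordinate subspaces of codimension $t$. So, up to isomorphism, $W_0$ can be confined to a finite union of subspaces of $\cC$. Their codimension is $\Omega(bM)$ in the first case and $\Omega(b^{\mu+1})$ in the second. The pair $(k,w)$ contributes only $O(M/b)$ and $O(b^\mu)$ parameters, respectively.
\end{proof}

\begin{lemma}\label{lem:lower}
We have $\md\cC(\Q)\ge D-O(\beta b^\mu)$.
\end{lemma}

\begin{proof}
The set $\cC$ is defined by the vanishing of $\delta$ on $V^-\oplus V^\circ$, which is an initial range of degrees. So it is closed under isomorphism, and we may take the set $\Sigma$ of Definition \ref{def:size} inside $\cC(\C)$.

Let $\varphi$ be an isomorphism from $\delta\in\Sigma$ to $\delta'\in\cC$. Let $\Psi$ consist of $\varphi|_{V^-}$ together with $\varphi|_{V^+}$ taken modulo $\LL(V^-\oplus V^\circ)$. For $v\in V^+$ we have $\delta v\in\LL(V^-)$ and $\delta'(\Psi v)=\varphi(\delta v)$. By induction on the degree, $\delta'$ is determined by $\delta$ and $\Psi$.

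The map $\varphi|_{V^-}$ depends on $\sum_{i\le\mu}b_{i+1}O(b^i)$ parameters. The other part of $\Psi$ sends a generator of degree $n-2-i$ to a sum of brackets. Each bracket has one letter of some degree $n-2-j$, where $i\le j\le\mu$, and further letters from $V^-$ of total degree $j-i$. This accounts for $\sum_{i\le j\le\mu}b_{i+1}b_{j+1}O(b^{j-i})$ parameters. Both sums are $O(b^2+\beta b^\mu)=O(\beta b^\mu)$. Since $\cC(\Q)$ is dense in $\cC$, we obtain $D\le\dim\Sigma+O(\beta b^\mu)$.
\end{proof}

\subsection*{Lemmas on self-maps}
By Poincar\'e duality, a self-map of $X_\delta$ of degree $a\ne0$ is injective in cohomology, hence a homotopy equivalence. It is therefore represented by an automorphism $\varphi$ of the minimal model. For degree reasons $\varphi$ preserves $\LL(V)$, $\LL(V^-)$ and $\LL(V^-\oplus V^\circ)$. Let $g\in GL(V)$ be its linear part. The quadratic part of $\varphi\delta\tau=\delta\varphi\tau$ reads $g\omega=a\omega$.

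Call $\varphi$ \emph{standard} if there is a number $t$ such that:
\begin{enumerate}
\item[(a)] $t$ is the only eigenvalue of $g$ on $V_1$, and $a=t^{n-3}$;
\item[(b)] when $n$ is even, $t^i$ is the only eigenvalue of $g$ on $V_i$, for every $i\le\mu-1$ with $V_i\ne0$.
\end{enumerate}
Note that $t$ is then rational, being the trace of $g|_{V_1}$ divided by $b$. Let $\cB$ be the set of $\delta\in\cZ(\Q)$ with $k=0$ that admit a non-standard automorphism.

\begin{lemma}\label{lem:bad}
We have $\dim\cB\le D-\Omega(b^{\mu+2})$.
\end{lemma}

\begin{proof}
Let $\Phi$ be the restriction of $\varphi$ to $V$, with the terms in $\LL(V^-)$ discarded from $\varphi(V^+)$. On $V^-\oplus V^\circ$ it depends on $O(b^{\mu+1})$ parameters. Every term of $\Phi(V^+)$ has exactly one letter outside $V^-$. Either this letter is in $V^\circ$ and the others have total degree at most $\mu$, or it is in $V^+$ and the others have total degree at most $\mu-1$. So the pair $(\Phi,w)$ depends on $O(b^{\mu+1})$ parameters. It suffices to show that, for a fixed non-standard $\Phi$ and a fixed $w$, the possible $W_0$ lie in an affine subspace of $\cC$ of codimension $\Omega(b^{\mu+2})$.

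Since $k=0$, the derivation $\delta=\delta_{W_0}+\delta_{W_1}$ kills $\LL(V^-)$ and maps $V^+$ into $\LL(V^-\oplus V^\circ)$. For $v\in V^+$, the equation $\varphi\delta v=\delta\varphi v$ becomes
\[ \varphi\,\delta_{W_0}v-\delta_{W_0}\Phi v=\delta_{W_1}\Phi v-\varphi\,\delta_{W_1}v. \]
The right side depends only on $(\Phi,w)$, and the left side is linear in $W_0$. If $W_0$ is homogeneous for the length, the shortest terms on the left are, by \eqref{eq:natural},
\[ (g\,\delta_{W_0}-\delta_{W_0}\,g)\,v=a^{-1}\delta_{(g-a)W_0}(gv). \]
The rank of a filtered map is at least that of its associated graded map. So the codimension we want is at least the rank of $g-a$ on $\cC$. That rank is at least the number of eigenvalues of $g$ on $\cC$ that differ from $a$, counted with multiplicity. To count them we may replace $g$ by its semisimple part and use a basis of eigenvectors over $\C$. There are three cases.

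Suppose that $u,u'\in V_1$ have different eigenvalues. Let $J$ be a set of $n-4$ other basis elements of $V_1$. The multilinear components of $\cC$ on $J\cup\{u\}$ and on $J\cup\{u'\}$ are non-zero and have different eigenvalues. This gives at least $\binom{b-2}{n-4}$ eigenvalues other than $a$.

Suppose next that $t$ is the only eigenvalue on $V_1$, but $a\ne t^{n-3}$. The multilinear words in $V_1$ give at least $\binom{b}{n-3}$ such eigenvalues.

Suppose finally that (a) holds and $n$ is even, and that $v\in V_i$ has an eigenvalue other than $t^i$, where $2\le i\le\mu-1$. The words $\la v,y\ra$ with $y\in\LL(V_1)_{n-3-i}$ give at least $\binom{b}{n-3-i}$ such eigenvalues.

As $n\ge8$, we have $n-4\ge\mu+2$. In the last case, $n-3-i\ge\mu+2$ as well. So the count is always $\Omega(b^{\mu+2})$.
\end{proof}

\begin{lemma}\label{lem:inflex}
Suppose that $k=0$ and $Q(w)\ne0$. Then every standard automorphism has degree $1$.
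\end{lemma}

\begin{proof}
Here $n=2\mu+4$. For $e\in V^\circ$, the difference $\varphi(e)-g(e)$ lies in $\LL(V^-)$, which is killed by $\delta$. Hence $\varphi w=wg$ on $V^\circ$. As $g\omega=a\omega$, it follows that
\[ (\varphi\otimes\varphi)\,Q(w)=a\,Q(w). \]
The space $\Lambda$ is spanned by brackets of generators of degree at most $\mu-1$. By (b), the only eigenvalue of $\varphi$ on $\Lambda$ is $t^\mu$. Therefore $a=t^{2\mu}=t^{n-4}$. Since also $a=t^{n-3}\ne0$, we conclude that $t=1$ and $a=1$.
\end{proof}

\subsection*{Lemmas on the middle dimension}
Write $q$ as an orthogonal sum of $\iota$ hyperbolic planes and an anisotropic form with matrix $(s_{cd})$. The form $q$ is \emph{split} if the anisotropic part is zero. This is automatic unless $4$ divides $n$.

\begin{definition}\label{def:res}
Let $U$ be a rational vector space of dimension $\mu$, concentrated in degree $1$. The pair $(n,q)$ is \emph{resonant} if the equation
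\begin{equation}\label{eq:res}
\sum_{c,d}s_{cd}\la x_c,x_d\ra=0\quad\text{in }\cyc(U)
\end{equation}
has a solution with $x_c\in\LL(U)_\mu$ not all zero.
\end{definition}

\begin{lemma}\label{lem:res}
If $q$ is split, then $(n,q)$ is not resonant. If $8$ divides $n$ and $q$ is not split, then $(n,q)$ is resonant.
\end{lemma}

\begin{proof}
In the first case there are no unknowns. In the second, $\mu/2$ is odd. Take $0\ne y\in\LL(U)_{\mu/2}$, put $x_1=[y,y]=2y^2\ne0$, and let the other $x_c$ be zero. The Jacobi identity gives $\la[y,y],[y,y]\ra=\la y,[y,[y,y]]\ra=0$.
\end{proof}

Let $\mathcal W$ be the set of rational maps $w\colon V^\circ\to\Lambda$ with $\la Q(w)\ra=0$. By Theorem \ref{thm:coord}(2), the set $\{k=0\}\subset\cZ(\Q)$ is the product $\cC(\Q)\times\mathcal W$.

\begin{lemma}\label{lem:middle}
The following hold.
\begin{enumerate}
\item $\iota N\le\dim\{w\in\mathcal W: Q(w)=0\}\le\iota N+O(1)$.
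\item If $(n,q)$ is not resonant, then $\dim\{w\in\mathcal W:Q(w)\ne0\}\le(\iota-1)N+O(b^{\mu-1})$.
\item If $(n,q)$ is resonant, then $\dim\mathcal W\ge\iota N+b-\mu$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a rational totally isotropic subspace $I\subset(V^\circ)^*$ of dimension $\iota$. All maps in $I\otimes\Lambda$ have $Q(w)=0$. Conversely, a rational $w$ with $Q(w)=0$ has rank at most $\iota$, and such maps form a variety of dimension at most $\iota(N+\dim V^\circ)$. This proves (1).

For (2), let $w\in\mathcal W$ with $Q(w)\neq0$, and let $R$ be the radical of $q|_{A(w)}$. We claim that $\dim R\le\iota-1$. Otherwise $\dim R=\iota$, and the non-zero space $A(w)/R$ embeds in $R^\perp/R$, which is the anisotropic part of $q$. The equation $\la Q(w)\ra=0$ then gives a non-zero solution $(x_c)$ of \eqref{eq:res} with entries in $\Lambda$.

Send each basis element of $V_i\subset V^-$ to a multilinear bracket of $i$ new letters of degree $1$, using different letters for different elements. This homomorphism is injective. Choose a word with non-zero coefficient in the image of some $x_c$, and set to zero all letters that do not occur in it. At most $\mu$ letters remain, so $(n,q)$ is resonant. This contradiction proves the claim.

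Now write $w=\sum_{j\le r}a_j\otimes x_j+w'$, where $a_1,\dots,a_r$ is a basis of a complement of $R$ in $A(w)$, and $w'\in R\otimes\Lambda$. The $a_j$ and $R$ depend on $O(1)$ parameters, and $w'$ on at most $(\iota-1)N$. The $x_j$ are independent and satisfy
\[ \sum_{j,l\le r}q(a_j,a_l)\la x_j,x_l\ra=0, \]
where the matrix $(q(a_j,a_l))$ is invertible. The Zariski tangent space of this equation at an independent tuple is given by $\sum q(a_j,a_l)\la x_j,y_l\ra=0$. By Lemma \ref{lem:almost} it has dimension $O(b^{\mu-1})$. This proves (2).

For (3), let $(x_c)$ be a non-zero solution of \eqref{eq:res}. Let $a_c\in I^\perp$ be vectors with Gram matrix $(s_{cd})$. For every injective rational map $h\colon U\to V_1$ and every $w'\in I\otimes\Lambda$, the map
\[ w=w'+\sum_c a_c\otimes h(x_c) \]
lies in $\mathcal W$. Let $U_0\ne0$ be the smallest subspace of $U$ such that $\LL(U_0)$ contains all the $x_c$. Then $w$ determines $w'$ and $h(U_0)$. The latter ranges over a Grassmannian of dimension at least $b-\mu$. The rational parameters $(w',h)$ are Zariski dense, and (3) follows.
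\end{proof}

\subsection*{Main theorems in Section \ref{sec:count}}
We first count homotopy types.

\begin{theorem}\label{thm:moduli}
For every $n\ge8$ and every $q$ there are constants $B,\varepsilon>0$ with the following property. If $b\ge B\beta$, there is a set $Y\subset\cZ(\Q)$ with
\[ \md Y\le\md\cZ(\Q)-\varepsilon\, b^{\mu+1} \]
such that, for every $\delta\notin Y$, the space $X_\delta$ has positive weights and the degree of each of its self-maps is the $(n-3)$-th power of a rational number.
\end{theorem}

\begin{proof}
Let $Y=\{(k,w)\ne(0,0)\}\cup\cB$. By Lemmas \ref{lem:cost} and \ref{lem:bad}, $\md Y\le D-\Omega(b^{\mu+1})$. By Lemma \ref{lem:lower}, $\md\cZ(\Q)\ge D-O(\beta b^\mu)$. For $B$ large, the difference between these bounds is $\Omega(b^{\mu+1})$. A point outside $Y$ has positive weights by Theorem \ref{thm:coord}(3), and all its automorphisms are standard.
\end{proof}

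We now count models. Here the weaker hypothesis $\beta\le b$ is enough.

\begin{theorem}\label{thm:law}
For every $n\ge8$ and every $q$ there are constants $B,\varepsilon>0$ such that the following holds whenever $b\ge\max\{B,\beta\}$.
\begin{enumerate}
\item Suppose that $(n,q)$ is not resonant, for instance that $n$ is odd or $q$ is split. Outside a set of dimension at most $\dim\cZ(\Q)-\varepsilon b^\mu$, the space $X_\delta$ has positive weights and the degree of each of its self-maps is the $(n-3)$-th power of a rational number.
\item Suppose that $(n,q)$ is resonant, for instance that $8$ divides $n$ and $q$ is not split. Outside a set of dimension at most $\dim\cZ(\Q)-\varepsilon b$, every self-map of $X_\delta$ has degree $0$ or $1$.
\end{enumerate}
\end{theorem}

\begin{proof}
The examples are those of Lemma \ref{lem:res}. By Lemmas \ref{lem:cost} and \ref{lem:bad}, the set $Y_0=\{k\ne0\}\cup\cB$ has dimension at most $D-\Omega(b^\mu)$.

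In case (1), remove $Y_0$ and $\{k=0,\ Q(w)\ne0\}$. By Lemma \ref{lem:middle}(2), their union has dimension at most $D+\iota N-\Omega(b^\mu)$. By Lemma \ref{lem:middle}(1), $\dim\cZ(\Q)\ge D+\iota N$. The remaining points have positive weights by Theorem \ref{thm:coord}(3), and only standard automorphisms.

In case (2), remove $Y_0$ and $\{k=0,\ Q(w)=0\}$. By Lemma \ref{lem:middle}(1), their union has dimension at most $D+\iota N+O(1)$. By Lemma \ref{lem:middle}(3), $\dim\cZ(\Q)\ge D+\iota N+b-\mu$. Lemma \ref{lem:inflex} applies to the remaining points.
\end{proof}

\begin{remark}
Theorem \ref{thm:moduli} and Theorem \ref{thm:law}(2) do not conflict. As the proof of Lemma \ref{lem:cost} shows, a homotopy type with $w\ne0$ has many more models than one with $w=0$. In the resonant case the inflexible spaces account for most of the models, but for few of the homotopy types.
\end{remark}

\section{Flexible and inflexible manifolds}\label{sec:manifolds}

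To pass to manifolds we recall two results.

The first is the realization theorem of Sullivan \cite[Theorem 13.2]{Su} and Barge \cite{Ba}. If $4$ does not divide $n$, every $X_\delta$ is the rationalization of a closed smooth simply connected $n$-manifold. If $4$ divides $n$, the same is true provided that $q\cong\sum\pm x_i^2$ and that the signature of $q$ is the signature of some closed almost parallelizable $n$-manifold; one prescribes the Pontryagin numbers of that manifold. These signatures form a non-zero subgroup of $\mathbb Z$. We call $(n,q)$ \emph{realizable} in all these cases. Note that a form $\sum\pm x_i^2$ is split exactly when its signature is zero.

The second concerns a finite simply connected complex with positive weights. Let $\lambda_t$ be the automorphism of its rationalization that multiplies weight $j$ by $t^j$. Then there is an integer $t_0\ge1$ such that $\lambda_t$ is induced by a self-map of the complex whenever $t$ is a multiple of $t_0$ \cite{Ma}; see also \cite{BMSS}. In particular, a closed simply connected manifold with positive weights is flexible.

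A manifold is \emph{strongly chiral} if it has no self-map of degree $-1$.

\begin{theorem}\label{thm:manifolds}
Let $n\ge8$ and let $(n,q)$ be realizable. Consider the closed smooth simply connected $n$-manifolds with intersection form $q$ and given Betti numbers.
\begin{enumerate}
\item Under the hypotheses of Theorem \ref{thm:moduli}, the rational homotopy types of the inflexible ones depend on at least $\varepsilon b^{\mu+1}$ fewer parameters than those of the flexible ones.
\item Under the hypotheses of Theorem \ref{thm:law}, if $4\nmid n$ or the signature is zero, every manifold with a generic model is flexible. The degrees of its self-maps are $(n-3)$-th powers of integers, so it is strongly chiral when $n$ is odd.
\item Under the hypotheses of Theorem \ref{thm:law}, if $8\mid n$ and the signature is not zero, every manifold with a generic model is inflexible.
\end{enumerate}
Here a model is generic if it lies outside the exceptional set of Theorem \ref{thm:law}.
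\end{theorem}

\begin{proof}
By Remark \ref{rem:stasheff} and realizability, the rational homotopy types of these manifolds are exactly the $X_\delta$. A manifold with positive weights is flexible, and a self-map has the same degree as its rationalization. An integer that is the $(n-3)$-th power of a rational number is the $(n-3)$-th power of an integer. Now apply Theorems \ref{thm:moduli} and \ref{thm:law}.
\end{proof}

In odd dimensions this becomes a statement about frequencies, with no relation imposed among the Betti numbers. For each choice of Betti numbers, fix rational linear coordinates on the space of derivations.

\begin{corollary}\label{cor:density}
Let $n\ge9$ be odd and let $B$ be an integer that is large in terms of $n$. Consider all models of closed simply connected $n$-manifolds whose Betti numbers are at most $B$ and whose coordinates are integers of absolute value at most $T$. As $T\to\infty$, the proportion of these models whose manifolds are all flexible and strongly chiral tends to $1$. On such a manifold, every finite functorial semi-norm vanishes on the fundamental class.
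\end{corollary}

\begin{proof}
Let $\cZ$, $\cC$ and $D$ correspond to $b_2=\dots=b_{n-2}=B$. The linear space $\cC$ contains at least a positive constant times $T^D$ of the models considered. The exceptional set $\{k\ne0\}\cup\cB$ has dimension less than $D$, so it contains at most a constant times $T^{D-1}$ of them.

Any other choice of Betti numbers gives a variety that embeds in $\cZ$, by adding dual pairs of generators with zero differential. Its image lies in the union of $\{k\ne0\}$ and a proper subspace of $\cC$. So it also has dimension less than $D$, and the first assertion follows from Theorem \ref{thm:manifolds}(2).

Finally, if $M$ has a self-map of degree $a$ with $|a|>1$, a functorial semi-norm satisfies $|a|\cdot|[M]|\le|[M]|$. If it is finite, it vanishes on $[M]$.
\end{proof}

We close with rigidity. In our range it does not occur at all, not even among the inflexible manifolds of Theorem \ref{thm:manifolds}(3).

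\begin{proposition}\label{prop:norigid}
Let $M$ be a closed simply connected manifold of dimension $n\ge8$. If $\beta\le b$ and $b$ is large in terms of $n$ and $q$, then $\E(M)$ and $\E(M_\Q)$ are infinite.
\end{proposition}

\begin{proof}
Write $M_\Q=X_\delta$. The group $\E(M_\Q)$ is linear algebraic, and its Lie algebra is the homology in degree $0$ of the derivations of the minimal model. Moreover, $\E(M)$ maps with finite kernel onto an arithmetic subgroup of it \cite{Su,Sa}. An arithmetic subgroup meets a non-trivial unipotent subgroup in an infinite set. So it suffices to find a nilpotent derivation of degree $0$ that is a cycle but not a boundary.

For $P\in\cyc(V_1)$ of length $n-2$, extend $\delta_P$ by $\delta_P\tau=0$. This derivation has degree $0$ and is nilpotent. It commutes with $\delta$ by \eqref{eq:natural}, because $\delta P=0$. These derivations form a space of dimension $\Omega(b^{n-2})$.

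A derivation $\eta$ of degree $1$ maps $V$ into $\LL(V)$. Suppose that it vanishes on $V_i$ for $i\le n-5$ and maps $V$ into $\LL(V_1\oplus V_2)$. Then $[\delta,\eta]=0$ on $V$, since $\delta$ kills $V_1\oplus V_2$ and $\delta V$ involves only generators of degree at most $n-5$. These conditions on $\eta|_V$ have codimension $O(b^{n-3})$, because a word of degree at most $n-2$ containing a letter of degree at least $3$ has length at most $n-4$. So the restrictions to $V$ of the boundaries form a space of dimension $O(b^{n-3})$. For $b$ large, some $\delta_P$ is not a boundary.
\end{proof}

\end{document}
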